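\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\calO}{\mathcal{O}}

\title{A Short and Tight Analysis for the Mobile Server Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Mobile Server Problem, a server of limited speed pays for its movement and for its distance to requests that arrive online.
Feldkord and Meyer auf der Heide showed that their Move-to-Center algorithm, given $1+\delta$ times the offline speed, is
$\calO(\frac{1}{\delta}\cdot\frac{R_{max}}{R_{min}})$-competitive on the line and
$\calO(\frac{1}{\delta^{3/2}}\cdot\frac{R_{max}}{R_{min}})$-competitive in the plane.
Here $R_{min}$ and $R_{max}$ bound the number of requests in a time step.

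We give a proof of about one page.
It derives one inequality from the convexity of the norm and uses it twice, for the movement costs and for the serving costs.
The resulting ratio is $5+\frac{22}{\delta}\cdot\frac{R_{max}}{R_{min}}$ in every dimension and for every norm.
In Euclidean spaces this matches the known lower bound up to a constant factor, which confirms a conjecture of the same authors.
\end{abstract}

\section{Introduction}

When mobile devices share data, it pays to keep the data near the devices that currently use it.
Relocating the data is expensive, however, and it takes time.
The classical Page Migration Problem accounts for the expense: accessing a page costs the distance to it, and moving the page costs $D$ times the distance covered.
The Mobile Server Problem of Feldkord and Meyer auf der Heide~\cite{FM} also accounts for the time.
The page is carried by a server that can cover a distance of at most $m$ per step.

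Under this limit, an online server that falls behind may never catch up.
It is therefore allowed a distance of $(1+\delta)m$ per step.
The main theorem of~\cite{FM} says that a natural rule, Move-to-Center, then has a competitive ratio that does not grow with the length of the input.
The rule takes a few lines to state, but its analysis is a long case distinction.
The purpose of this paper is to replace that analysis by a short one.

\subsection{Related Work}

The model, the algorithm and the lower bounds quoted below are all from~\cite{FM}; our comparisons and theorem numbers refer to the arXiv version.
The problem is also treated in Feldkord's thesis~\cite{Thesis} and was extended to several servers in~\cite{FKMM}.
Batches of requests without a speed limit were recently studied in general metric spaces by Coester, Huang and Mitzenmacher~\cite{CHM}.
We are not aware of a shorter proof or a better bound for Move-to-Center in later work.

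The proof of the main theorem in~\cite[Theorem~4]{FM} first reduces to instances in which all requests of a step coincide.
It then combines a lemma of plane geometry with a potential that is linear in the distance between the online and the offline server when this distance is small, and quadratic when it is large.
With $r$ requests per step, there are five cases for $r>D$ and two for $r\le D$, most of them subdivided further.
The line needs its own modifications, and the extension to varying $r$ is sketched.

Several of our ingredients are known.
From~\cite{FM} we keep the notation, the use of both the distance and its square as potentials, and the idea of replacing the requests by their center.
Our Lemma~\ref{le:step} is the kind of estimate used for Westbrook's Coin-Flip algorithm~\cite{Westbrook}, with a random jump to the request replaced by its mean.
Passing to the mean position is a standard device for page migration in continuous spaces; see Chrobak et al.~\cite{CLRW}.
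The way in which we telescope squared distances is familiar from online gradient descent~\cite{Zinkevich}.

\subsection{Our Contribution}

We prove the main theorem of~\cite{FM}, for the unchanged algorithm, by one argument that covers all dimensions and all numbers of requests.
The simplification comes from bounding the two kinds of costs one after the other.
The distance between the servers shows that the movement costs are at most $4$ times the optimal costs.
The squared distance then bounds the serving costs in terms of the optimal costs and the movement costs, which are already under control.
No angles or thresholds occur, and no outside result is used.

The argument also lowers the dependence on $\delta$ in the plane from $\delta^{-3/2}$ to $\delta^{-1}$.
That $\delta^{-1}$ is the right order in higher dimensions was conjectured in the conclusion of~\cite{FM}.
Improved bounds for the two variants considered there follow in a few lines each.

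\section{The Model}

The space is $\mathbb{R}^n$ with the distance $d(x,y)=\|x-y\|$ of an arbitrary norm.
We are given a weight $D\ge1$, a limit $m>0$ and a starting point $P_0$, which is the same for the online and the offline server.
In step $t=1,\ldots,T$, requests $v_{t,1},\ldots,v_{t,r_t}$ are revealed, where $1\le R_{min}\le r_t\le R_{max}$.
The server moves from $P_{t-1}$ to a point $P_t$ and serves the requests from there.
Its total costs are
\[
  \sum_{t=1}^{T}\Big(D\cdot d(P_{t-1},P_t)+\sum_{i=1}^{r_t}d(P_t,v_{t,i})\Big).
\]
We call the two parts the \emph{movement costs} and the \emph{serving costs}.
An offline solution must satisfy $d(P_{t-1},P_t)\le m$.
The online algorithm must satisfy $d(P_{t-1},P_t)\le(1+\delta)m$, where $\delta\in(0,1]$.
We write $C_{Alg}$ and $C_{Opt}$ for the total costs of the online algorithm and of an optimal offline solution.
The algorithm is \emph{$\alpha$-competitive} if $C_{Alg}\le\alpha\cdot C_{Opt}$ on every input.

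\section{Known Lower Bounds}\label{sec:lower}

We recall two results for comparison only.
Both hold in Euclidean space of any dimension, and for randomized algorithms against an oblivious adversary.
Without augmentation, the competitive ratio is $\Omega(\sqrt{T}/D)$~\cite[Theorem~1]{FM}.
With augmentation $1+\delta$, it is $\Omega(\frac1\delta\cdot\frac{R_{max}}{R_{min}})$~\cite[Theorem~2]{FM}.

\section{The Move-to-Center Algorithm}

Let the online server be at $P_{Alg}$ when the requests $v_1,\ldots,v_r$ arrive.
\emph{Move-to-Center (MtC)} determines a \emph{center} $c$, that is, a point minimizing $\sum_{i}d(c,v_i)$.
It moves straight towards $c$ by the distance
\begin{equation}\label{eq:rule}
  a_1:=\min\Big\{d(P_{Alg},c),\ \ \frac{r}{D}\cdot d(P_{Alg},c),\ \ (1+\delta)m\Big\}.
\end{equation}
In~\cite{FM}, ties between centers are broken by the distance to $P_{Alg}$.
Our proof allows any choice.

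\begin{theorem}\label{th:main}
For every $\delta\in(0,1]$, every dimension and every norm, MtC with moving distance $(1+\delta)m$ satisfies
\[
  C_{Alg}\le\Big(5+\frac{22}{\delta}\cdot\frac{R_{max}}{R_{min}}\Big)\cdot C_{Opt}.
\]
\end{theorem}

Consider one step, in which MtC moves from $P_{Alg}$ to $P_{Alg}'$ and the optimal server from $P_{Opt}$ to $P_{Opt}'$.
We use the distances
\begin{align*}
  a_1&=d(P_{Alg},P_{Alg}'), & s_1&=d(P_{Opt},P_{Opt}'), & p&=d(P_{Alg},P_{Opt}),\\
  a_2&=d(P_{Alg}',c),       & s_2&=d(P_{Opt}',c),       & q&=d(P_{Alg}',P_{Opt}').
\end{align*}
Thus $a_1\le2m$, $s_1\le m$ and $d(P_{Alg},c)=a_1+a_2$.
Let $\lambda$ be the fraction of the way to $c$ that MtC covers, with $\lambda=0$ if $P_{Alg}=c$.
Then
\[
  P_{Alg}'=(1-\lambda)P_{Alg}+\lambda c,\qquad a_1=\lambda(a_1+a_2),\qquad 0\le\lambda\le\min\{1,r/D\}.
\]

A sum $\sum_t$ runs over all steps, and we suppress the index $t$ in the summands.
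The value $q$ of one step is the value $p$ of the next, and $p=0$ in the first step.
Hence
\begin{equation}\label{eq:tele}
  \sum_t(p-q)\le0\qquad\text{and}\qquad\sum_t(p^2-q^2)\le0.
\end{equation}

Let $S:=\sum_i d(P_{Opt}',v_i)$ be the optimal serving costs of the step, so that $C_{Opt}=\sum_t(Ds_1+S)$.
The choice of $c$ gives $\sum_i d(c,v_i)\le S$.
By the triangle inequality,
\begin{equation}\label{eq:center}
  rs_2\le\sum_i\big(d(P_{Opt}',v_i)+d(v_i,c)\big)\le2S
  \qquad\text{and}\qquad
  \sum_i d(P_{Alg}',v_i)\le ra_2+S.
\end{equation}

The following lemma says that whatever MtC moves in excess of the optimal server brings the two closer together, up to an error proportional to $s_2$.

\begin{lemma}\label{le:step}
In every step, $a_1-s_1\le p-q+2\lambda s_2$.
\end{lemma}

\begin{proof}
Let $h:=d(P_{Alg},P_{Opt}')$.
The triangle inequality gives $a_1+a_2-s_2\le h\le p+s_1$.
Since the norm is convex,
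\[
  q\le h-\lambda h+\lambda s_2\le(p+s_1)-\lambda(a_1+a_2-s_2)+\lambda s_2=p+s_1-a_1+2\lambda s_2.\qedhere
\]
\end{proof}

We multiply this inequality by $D$ to bound the movement costs, and by $a_2$ to bound the serving costs.

\subsection{Analysis of the Movement Costs}

As $D\lambda\le r$, Lemma~\ref{le:step} gives $Da_1\le D(p-q)+Ds_1+2rs_2$.
Summing and using~\eqref{eq:tele} and~\eqref{eq:center}, we obtain
\begin{equation}\label{eq:move}
  \sum_t Da_1\le\sum_t(Ds_1+2rs_2)\le\sum_t(Ds_1+4S)\le4\,C_{Opt}.
\end{equation}

\subsection{Analysis of the Serving Costs}

In every step we have
\begin{equation}\label{eq:slack}
  a_2\big((1+\delta)m-a_1\big)\le2m\cdot\frac{Da_1}{r}.
\end{equation}
Indeed, the left side is zero if the minimum in~\eqref{eq:rule} is attained by the first or the third term, and otherwise $a_2\le d(P_{Alg},c)=Da_1/r$.

Next, we have $\lambda a_2\le a_1\le2m$, and the triangle inequality gives $|a_2-q|\le s_2$ and $|p-q|\le a_1+s_1\le3m$.
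Lemma~\ref{le:step} therefore yields
\begin{align}
  a_2(a_1-s_1)&\le a_2(p-q)+4ms_2\notag\\
              &\le q(p-q)+7ms_2\notag\\
              &\le \tfrac12(p^2-q^2)+7ms_2,\label{eq:square}
\end{align}
where the last line uses $pq\le\frac12(p^2+q^2)$.

The left sides of~\eqref{eq:slack} and~\eqref{eq:square} add up to $a_2((1+\delta)m-s_1)$, which is at least $\delta ma_2$ because $s_1\le m$.
Dividing by $m$ and using $rs_2\le 2S$, we get
\[
  \delta a_2\le\frac{p^2-q^2}{2m}+\frac{2Da_1+7rs_2}{r}\le\frac{p^2-q^2}{2m}+\frac{2Da_1+14S}{R_{min}}.
\]
We sum over all steps.
By~\eqref{eq:tele} and~\eqref{eq:move},
\begin{equation}\label{eq:serve}
  \delta\sum_t a_2\le\frac{8\,C_{Opt}+14\,C_{Opt}}{R_{min}}=\frac{22}{R_{min}}\cdot C_{Opt}.
\end{equation}
Finally, \eqref{eq:center}, \eqref{eq:move} and~\eqref{eq:serve} give
\[
  C_{Alg}\le\sum_t Da_1+R_{max}\sum_t a_2+\sum_t S
  \le\Big(4+\frac{22}{\delta}\cdot\frac{R_{max}}{R_{min}}+1\Big)\cdot C_{Opt}.
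\]
This proves Theorem~\ref{th:main}.\qed

\subsection{Answer-First Variant}

In the Answer-First Variant, the requests of step $t$ are served from $P_{t-1}$, before the server moves.
For a fixed number $r\ge D$ of requests per step, \cite[Theorems~3 and~7]{FM} give a lower bound of $\Omega(\frac rD)$ and an upper bound of $\calO(\frac{1}{\delta^{3/2}}\cdot\frac rD)$.
Our separate estimate of the movement costs improves the latter to $\calO(\frac1\delta+\frac rD)$.

\begin{corollary}
In the Answer-First Variant, the competitive ratio of MtC with moving distance $(1+\delta)m$ is at most
$5+\frac{22}{\delta}\cdot\frac{R_{max}}{R_{min}}+4\cdot\frac{R_{max}}{D}$.
\end{corollary}

\begin{proof}
Let $C_{Alg}$ and $C_{Opt}$ still denote the costs in the original model.
MtC makes the same moves in both models, and serving first costs it at most $ra_1$ more in a step.
By~\eqref{eq:move}, it pays at most $C_{Alg}+4\frac{R_{max}}{D}C_{Opt}$ in total.

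Now let $O_0,O_1,\ldots,O_T$ be the positions of any offline solution of the variant.
The delayed sequence $O_0,O_0,O_1,\ldots,O_{T-1}$ is feasible in the original model, where it has the same serving costs and no larger movement costs.
So the optimal costs of the variant are at least $C_{Opt}$, and Theorem~\ref{th:main} gives the claim.
\end{proof}

\section{The Moving Client Variant}

In this variant there is one request $v_t$ per step, issued by a client that starts at $v_0=P_0$ and has limited speed.
With augmentation, Theorem~\ref{th:main} gives the ratio $5+\frac{22}{\delta}$ whatever this speed is.
If the client is no faster than the server, MtC has a constant ratio even for $\delta=0$~\cite[Theorem~10]{FM}.
This also follows from our bound on the movement costs.

\begin{corollary}
If $d(v_{t-1},v_t)\le m$ for all $t$, then MtC with $\delta=0$ is $4$-competitive.
\end{corollary}

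\begin{proof}
Here $r=1$, $c=v_t$ and $S=s_2$.
Suppose that the server is within distance $(D-1)m$ of $v_{t-1}$ before step $t$, as it is for $t=1$.
Then $d(P_{Alg},c)\le Dm$, so~\eqref{eq:rule} gives $a_1=d(P_{Alg},c)/D\le m$ and $a_2=(D-1)a_1\le(D-1)m$.
By induction this holds in every step, and in particular $a_2\le Da_1$.
The proof of~\eqref{eq:move} did not use $\delta>0$.
Its first inequality gives
\[
  C_{Alg}=\sum_t(Da_1+a_2)\le2\sum_t Da_1\le2\sum_t(Ds_1+2S)\le4\,C_{Opt}.\qedhere
\]
\end{proof}

\section{Conclusion}

By Theorem~\ref{th:main} and the lower bound in Section~\ref{sec:lower}, the best competitive ratio for the Mobile Server Problem is
$\Theta(\frac1\delta\cdot\frac{R_{max}}{R_{min}})$ in Euclidean space of every dimension, with or without randomization.
The additional factor $1/\sqrt{\delta}$ in the earlier analysis comes from distinguishing whether $s_2$ is above or below a threshold of order $\sqrt{\delta}\,a_2$.
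Lemma~\ref{le:step} has an error term linear in $s_2$ and makes this distinction unnecessary.
We have not tried to minimize the constant $22$, and we leave the best constant open.

\end{document}
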